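\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\N}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of the guarantees for the\\ nonlinear monotone single index model}
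\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the nonlinear single index model the response is a monotone function of the
projection of the features onto an unknown curve. Kereta, Klock and Naumova
estimate the tangents of the curve by least squares on level sets, and predict
by nearest neighbors. Their analysis rests on a blockwise perturbation theory
for nearly singular precision matrices. We give a short, self-contained proof
of their tangent and prediction bounds that estimates no precision matrix. It
consists of one elimination step in the normal equations and one application of
the bounded differences inequality. The argument also removes their
cross-covariance assumption from the prediction bound. Finally, we bound the
signal strength on level sets from below for every bi-Lipschitz link.
\end{abstract}

\section{Introduction}

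Regression in $\bbR^D$ becomes tractable when the response depends on the
features through a single coordinate. In the single index model this coordinate
is linear. Kereta, Klock and Naumova \cite{KKN} study the \emph{nonlinear single
index model} (NSIM)
\begin{equation}\label{eq:model}
Y=f(X)+\eps,\qquad f(x)=g(\pi_\gamma(x)),
\end{equation}
where $\pi_\gamma$ is the nearest point projection onto an unknown curve
$\gamma$ of curvature at most $\kappa$, and $g$ is bi-Lipschitz.

Their estimator cuts the range of $Y$ into $J$ intervals and runs a linear
regression on each of the resulting level sets. The analysis has two main
results. By \cite[Theorem 2]{KKN}, a level set with $n$ samples determines the
local tangent up to an error of order $\kappa J^{-2}+J^{-1}n^{-1/2}$. By
\cite[Theorem 7]{KKN}, a $k$-nearest neighbor rule built on these tangents from
$N$ samples has error of order $k^{-1/2}+k/N+(NJ)^{-1/2}+\kappa/J$, up to
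logarithms. (Numbers refer to the arXiv version.) The second result depends on
the first, whose proof fills most of the appendix of \cite{KKN}. The goal of
this paper is an elementary proof of both.

\paragraph{Related work.}
A level set is thin in the tangential direction, so its covariance matrix
$\Sigma$ degenerates as $J$ grows. The proof in \cite{KKN} compares the sample
regression vector with its population version. To that end it bounds the three
blocks of $\Sigma^\dagger$, solves a block linear system for
$\hat\Sigma^\dagger-\Sigma^\dagger$ by Neumann series, and controls seven
perturbation terms through the matrix Bernstein inequality. Kereta and Klock
\cite{KK} later developed directional bounds for empirical precision matrices in
general, and derived anisotropic bounds for least squares from them. These were
applied to level sets of multi-index models in \cite{KLV}. These three papers
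are the closest to ours, and the idea of keeping tangential and normal scales
apart is theirs.

Other estimators for \eqref{eq:model} use principal components of level sets
\cite{WM}, following \cite{LMV}, or density-weighted local regression \cite{SK}.
Wu and Maggioni \cite{WM} also point out a gap in \cite{KKN}. The bounds there
need a positive covariance between the response and the tangential coordinate
on each level set, and this is verified only for $C^2$ functions under
additional smallness conditions.

\paragraph{Main idea.}
Write the regression vector as a multiple $\beta$ of the true tangent plus a
normal part $w$. Only the ratio $\N{w}/\beta$ matters, so we need no more than a
\emph{lower} bound on $\beta$. Eliminating $w$ from the normal equations gives
\[
\beta\cdot(\text{a Schur complement})=(\text{signal})-(\text{a product of two cross-covariances}).
\]
The Schur complement is the nearly singular quantity that makes the precision
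matrix hard to estimate. Here its smallness can only help: it is nonnegative and
at most the tangential variance, and nothing else about it is needed. The
remaining quantities are blocks of a single covariance matrix of a bounded
vector, which concentrates in Frobenius norm.

Both tools are classical. The elimination is the partial regression of Frisch,
Waugh and Lovell \cite{FW,Lov}, and the concentration argument is standard for
covariance operators, see e.g.\ \cite{RBD}. Our moment bounds on level sets, and
the comparison of metrics for almost linear curves, follow \cite{KKN} in
substance and are proved again here.

\paragraph{Contributions and organization of the paper.}
Section \ref{sec:model} fixes the setting. Section \ref{sec:tangents} gives the
local and global tangent bounds, and Section \ref{sec:function} the prediction
bound. They imply Theorems 2, 7 and 16 and Corollary 4 of \cite{KKN}, once the
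slips listed in Remarks \ref{rem:conventions} and \ref{rem:cV} are corrected.
The new proof also gives somewhat more.
\begin{itemize}[itemsep=0pt]
\item The global tangent bound and the prediction bound hold without the
cross-covariance assumption \ref{A3}.
\item The factors $\log D$ and the requirement $n\ge D$ disappear, and the
noise-free rate improves from $\log^2(N)/N$ to $\log(N)/N$.
\item The covariance discussed in \cite{WM} is bounded below for all
bi-Lipschitz links, when the level sets are short and the noise is small
relative to $1/J$ (Proposition \ref{prop:signal}).
\end{itemize}
Most proofs are in the Appendix. The external results we use are stated in
Section \ref{app:ref}. No result of \cite{KKN} is used.

\paragraph{General notation.}
We write $[N]=\{1,\dots,N\}$ and $a\vee b=\max\{a,b\}$. The Euclidean and
spectral norms are $\N{\cdot}$, the Frobenius norm is $\N{\cdot}_F$, and
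$\dagger$ is the Moore--Penrose inverse. The length of an interval or curve
segment $\CS$ is $|\CS|$. A hat on a covariance denotes its empirical version,
centered at the sample mean and normalized by the sample size. We take $D\ge2$.

\section{Theoretical framework}\label{sec:model}

\paragraph{The curve and the link.}
Let $\gamma:\CI\to\bbR^D$ be an injective $C^2$ arc-length parametrization on a
compact interval. Let $\kappa=\N{\gamma''}_\infty$, and let $\tau$ be the reach
of the curve, so that $\kappa\tau\le1$. For $x$ at distance less than $\tau$
from the curve, define $t(x)$ by $\pi_\gamma(x)=\gamma(t(x))$, and put
$a(x)=\gamma'(t(x))$ and $d_\gamma(x,z)=|t(x)-t(z)|$. The function
$g\circ\gamma$ increases from $0$ to $1$, and
\[
L^{-1}|t-t'|\le|g(\gamma(t))-g(\gamma(t'))|\le L|t-t'|\qquad(t,t'\in\CI).
\]
We write $t=t(X)$, $V=\gamma(t)$ and $W=X-V$.

\paragraph{Level sets.}
Put $h=1/J$ and $\CR_j=[(j-1)h,jh)$ for $j\in[J]$, with $\CR_J$ closed. As in
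\cite{KKN}, responses are clipped to $[0,1]$ for forming level sets and
estimating tangents. Conditioning on $\CR_j$ means conditioning on $Y\in\CR_j$.
Let $\CS_j$ be the shortest segment with $\bbP(V\in\CS_j\mid\CR_j)=1$, let
$s_j=|\CS_j|$, and let $\kappa_j\le\kappa$ be any bound for the curvature on
$\CS_j$. The local index vector is $a_j=\gamma'(\bbE[t\mid\CR_j])$. Let $E_j$ be
the range of $\Cov(X\mid\CR_j)$, and $Q_j$ the orthoprojector onto
$E_j\cap a_j^\perp$. The signal strength and the cross-covariance are measured by
\[
\sigma_j=\frac{\Cov(a_j^\top X,Y\mid\CR_j)}{s_jh},\qquad
\omega_j=\frac{\N{\Cov(Q_jX,a_j^\top X\mid\CR_j)}}{s_j}.
\]

\paragraph{Distributional assumptions.}
We keep the labels of \cite{KKN}.
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item\label{A1} $\bbE[\eps\mid X]=0$, $|\eps|\le\sigma_\eps$, and $\eps$ is
independent of $X$ given $V$.
\item\label{A2} $\bbE[W\mid V]=0$.
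\item\label{A3} $\omega_j\le\kappa_jC_Ws_j$.
\item\label{A4} $a_j\in E_j$, and $\Var(v^\top X\mid\CR_j)\ge\lambda>0$ for all
unit vectors $v\in E_j\cap a_j^\perp$.
\item\label{A5} $\N{W}\le B<\tau$.
\item\label{A6} $c_V^{-1}|\CS|/|\CI|\le\bbP(V\in\CS)\le c_V|\CS|/|\CI|$ for every
segment $\CS$.
\end{enumerate}
The support of $X$ has diameter at most $\Lambda:=|\CI|+2B$, so we may take
$\lambda\le\Lambda^2$. For tangent estimation, \ref{A1} and \ref{A2} enter only
through
\begin{equation}\label{eq:basic}
\bbE[W\mid V,Y]=0,\qquad |Y-f(X)|\le\sigma_\eps,
\end{equation}
and both relations survive clipping. Moreover $W\perp\gamma'(t)$ almost surely.
This is automatic at interior points, and at an endpoint $\ip{W}{\gamma'(t)}$
has a fixed sign and conditional mean zero. By continuity of $\pi_\gamma$, every
$x\in\supp(X)$ is therefore of the form $\gamma(t(x))+w$ with $w\perp a(x)$ and
$\N{w}\le B$.

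\begin{remark}[Reading of the statements in \cite{KKN}]\label{rem:conventions}
(i) The inclusion $a_j\in E_j$ is not listed there, but is used in the proof of
Lemma 17. Under \ref{A6} it follows from the standing assumption of \cite{KKN}
that $X$ has a density on its affine hull $H$. Indeed, all level sets then have
affine hull $H$, and $V=\bbE[X\mid V]\in H$ forces the curve to lie in $H$.
Remark \ref{rem:range} treats the case $a_j\notin E_j$.
(ii) The signal strength in Corollary 4 is printed as $\max_j\sigma_j$. Its proof
applies the local bound to every level set, so $\min_j\sigma_j$ is meant.
(iii) The confidence level $1-\exp(u)$ stands for $1-\exp(-u)$.
\end{remark}

\section{Learning local index vectors}\label{sec:tangents}

Given independent copies $(X_i,Y_i)$, $i\in[N]$, of $(X,Y)$, the estimator of
\cite{KKN} proceeds as follows.
\begin{enumerate}[label=\textsf{Step \arabic*},leftmargin=*,itemsep=0pt]
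\item Form the level sets $\CX_j=\{X_i:Y_i\in\CR_j\}$.
\item On $\CX_j$ compute $\hat b_j=\widehat{\Cov}(X)^\dagger\,\widehat{\Cov}(X,Y)$
and $\hat a_j=\hat b_j/\|\hat b_j\|$.
\item Set $\hat a(X_i)=\hat a_j$ for $X_i\in\CX_j$.
\end{enumerate}
If $\hat b_j=0$, let $\hat a_j$ be a fixed unit vector. The following local bound
is the basis of all later results.

\begin{theorem}\label{thm:local}
Assume \ref{A1}, \ref{A2}, \ref{A4} and \ref{A5}. Let $j\in[J]$,
$0<\sigma\le\sigma_j$ and $u\ge1$, and suppose that
\begin{equation}\label{eq:small}
\kappa_js_j^2\,\omega_j\le\lambda\sigma .
\end{equation}
Given that $\CX_j$ has $n\ge(352\Lambda^2/(\lambda\sigma))^2u$ elements, with
probability at least $1-e^{-u}$,
\begin{equation}\label{eq:local}
\N{\hat a_j-a_j}\le\frac{2s_j}{\lambda}\left(\omega_j+\frac{\kappa_js_j^2}{\sigma}
+\frac{176\Lambda}{\sigma}\sqrt{\frac un}\right).
\end{equation}
\end{theorem}

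Condition \eqref{eq:small} is mild. Lemma \ref{lem:slice} shows that
\begin{equation}\label{eq:free}
\omega_j\le\frac{\kappa_j\Lambda^2}{4},\qquad\text{and}\qquad
s_j\le\frac{3L}{2J}\quad\text{if }4\sigma_\eps<\frac1J .
\end{equation}
Hence, if $4\sigma_\eps<1/J$, condition \eqref{eq:small} holds as soon as
$J\ge L\kappa\Lambda/\sqrt{\lambda\sigma}$. It also follows from the hypotheses
used in \cite{KKN}.

\begin{corollary}\label{cor:local}
Assume \ref{A1}--\ref{A5}. Let $0<\sigma\le\sigma_j$,
$C_W^*=C_W\vee(3L\sigma/J)$, and
\begin{equation}\label{eq:theirs}
4\sigma_\eps<\frac1J<\left(\frac23\right)^{3/2}\frac{\sigma\sqrt\lambda}{L\kappa_jC_W^*}.
\end{equation}
Then \eqref{eq:small} holds. For $u$ and $n$ as in Theorem \ref{thm:local}, with
probability at least $1-e^{-u}$,
\[
\N{\hat a_j-a_j}\le\frac{7L^2C_W^*}{\lambda\sigma^2}\,\frac{\kappa_j}{J^2}
+\frac{528L\Lambda}{\lambda\sigma}\,\frac{\sqrt u}{J\sqrt n}.
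\]
\end{corollary}

This contains \cite[Theorem 2]{KKN}, which has $\log D+u$ in place of $\sqrt u$,
both in the error and in the required sample size. The version with a general
exponent in \ref{A3}, \cite[Theorem 16]{KKN}, is obtained in the same proof. A
union bound over the level sets now controls the whole tangent field.

\begin{corollary}\label{cor:global}
Assume \ref{A1}, \ref{A2} and \ref{A4}--\ref{A6}. Let $4\sigma_\eps<1/J$ and
$0<\sigma\le\min_j\sigma_j$, and let \eqref{eq:small} hold for all $j$. Put
$K=\Lambda^2/(\lambda\sigma)$ and
\[
C_N=4Lc_V|\CI|(352K)^2,\qquad C_A=6LK,\qquad
C_E=\frac{1056L\Lambda\sqrt{Lc_V|\CI|}}{\lambda\sigma}.
\]
If $u\ge1$ and $N\ge C_NJ(u+\log 2J)$, then with probability at least $1-e^{-u}$
no level set is empty and
\begin{equation}\label{eq:global}
\max_{i\in[N]}\N{\hat a(X_i)-a(X_i)}\le\mathcal E(u):=
C_A\frac\kappa J+C_E\sqrt{\frac{u+\log 2J}{NJ}} .
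\end{equation}
\end{corollary}

In \cite[Corollary 4]{KKN} the hypotheses are \ref{A1}--\ref{A6}, condition
\eqref{eq:theirs} with $\kappa_j=\kappa$, and a sample size of order
$\max\{(\log D+u\log J)^2,D\}\,uJ$. These imply ours. The error there has
$u\log D+u^2\log J$ in place of $\sqrt{u+\log 2J}$, which is larger up to an
absolute constant.

So far, as in \cite{KKN}, a positive signal strength is a hypothesis. It can be
verified without any smoothness of the link beyond the bi-Lipschitz property.

\begin{proposition}\label{prop:signal}
Assume \ref{A1}, \ref{A2}, \ref{A5} and \ref{A6}. If $\kappa_js_j\le1$ and
$64L^2c_V^2\sigma_\eps\le1/J$, then
$\sigma_j\ge\sigma_0:=(768L^4c_V^4)^{-1}$.
\end{proposition}

Together with \eqref{eq:free}, this shows that the conditions on $J$ in Corollary
\ref{cor:global} hold with $\sigma=\sigma_0$ throughout the range
\begin{equation}\label{eq:range}
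\frac{L\kappa\Lambda}{\sqrt{\lambda\sigma_0}}\le J\le\frac1{64L^2c_V^2\sigma_\eps}.
\end{equation}

\section{Function estimation}\label{sec:function}

We analyze the sample-splitting rule of \cite[Algorithm 2]{KKN}. For a radius
$\eta\in(0,\infty]$ and a point $z$ that carries a tangent estimate, let
\[
\Delta_\eta(x,z)=|\ip{\hat a(z)}{x-z}|\quad\text{if }\N{x-z}\le\eta,
\qquad \Delta_\eta(x,z)=\infty\quad\text{otherwise}.
\]
Take a second, independent sample $(X'_\ell,Y'_\ell)$, $\ell\in[N]$. Set
$\hat a(X'_\ell)=\hat a(X_{i(\ell)})$, where $i(\ell)$ minimizes
$\Delta_\eta(X'_\ell,X_i)$ over $i$. For $k\in[N]$, the prediction $\hat f_k(x)$
is the mean of the unclipped responses $Y'_\ell$ over the $k$ smallest values of
$\Delta_\eta(x,X'_\ell)$. Ties are broken by index.

\subsection{Almost linear curves}

\begin{definition}
Let $0<\theta\le1$. The curve is \emph{$\theta$-almost linear} if
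$\ip{\gamma'(t)}{\gamma'(t')}\ge\theta$ for all $t,t'\in\CI$.
\end{definition}

For such curves, neighbors with respect to $\Delta_\infty$ are also close along
the curve.

\begin{proposition}\label{prop:neighbors}
Let $\gamma$ be $\theta$-almost linear with $\mu:=\theta-\kappa B>0$, and let
$\eta=\infty$. Let $x,z_1,\dots,z_N\in\supp(X)$ with
$\N{\hat a(z_i)-a(z_i)}\le\mathcal E$ for all $i$. If at least $k$ of the $z_i$
satisfy $d_\gamma(x,z_i)\le r$, then each of the $k$ nearest neighbors $z$ of $x$
with respect to $\Delta_\eta$ satisfies
\begin{equation}\label{eq:neighbors}
d_\gamma(x,z)\le\frac{(1+\kappa B)r+2\Lambda\mathcal E}{\mu}.
\end{equation}
\end{proposition}

We come to the prediction bound.

\begin{theorem}\label{thm:function}
Let $u\ge1$, and let the hypotheses of Corollary \ref{cor:global} hold with $3u$
in place of $u$. Let $\gamma$ be $\theta$-almost linear with
$\mu=\theta-\kappa B>0$, and let $\eta=\infty$. For each $x\in\supp(X)$ and
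$k\in[N]$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:function}
|\hat f_k(x)-f(x)|\le\sigma_\eps\sqrt{\frac{6u}{k}}+\frac{2L}{\mu^2}
\left(c_V|\CI|\frac{k+3u}{N}+\Lambda(1+2\kappa\Lambda)\,\mathcal E(3u)
+3L\Lambda\frac\kappa J\right).
\end{equation}
\end{theorem}

\begin{proof}
Write $\mathcal E=\mathcal E(3u)$ and $s=3L/(2J)$. We work on the event of
Corollary \ref{cor:global}, which fails with probability at most $e^{-3u}$.

\emph{1. Tangents of the second sample.} The response of $X'_\ell$ falls in some
$\CR_j$, and $\CX_j$ is not empty. Thus some $X_i$ projects to the same segment
$\CS_j$, and $d_\gamma(X'_\ell,X_i)\le s$. Proposition \ref{prop:neighbors} with
$k=1$ gives $d_\gamma(X'_\ell,X_{i(\ell)})\le2(s+\Lambda\mathcal E)/\mu$. Since
$\gamma'$ is $\kappa$-Lipschitz and $\mu\le1$,
\[
\N{\hat a(X'_\ell)-a(X'_\ell)}\le\mathcal E':=
\frac{(1+2\kappa\Lambda)\mathcal E+2\kappa s}{\mu}\qquad\text{for all }\ell .
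\]

\emph{2. Bias.} Let $r=2c_V|\CI|(k+3u)/N$, and count the $\ell$ with
$d_\gamma(x,X'_\ell)\le r$. If $r\ge|\CI|$, the count is $N\ge k$. Otherwise it
is binomial with mean $m\ge2(k+3u)$ by \ref{A6}, so it is below $k$ with
probability at most $e^{-(m-k)^2/(2m)}\le e^{k-m/2}\le e^{-3u}$. Outside this
event we apply Proposition \ref{prop:neighbors} to the second sample. As
$\mu\le1-\kappa B$, we have $1+\kappa B\le1/\mu$. Every selected neighbor
therefore satisfies
\[
|f(X'_\ell)-f(x)|\le L\,d_\gamma(x,X'_\ell)\le
L\left(\frac r{\mu^2}+\frac{2\Lambda\mathcal E'}{\mu}\right),
\]
which is the second term of \eqref{eq:function}.

\emph{3. Noise.} Condition on the first sample and on all $X'_\ell$. The
neighbors are then fixed, and their noise variables are independent, centered
and bounded by $\sigma_\eps$. By Hoeffding's inequality their mean exceeds
$\sigma_\eps\sqrt{6u/k}$ in modulus with probability at most $2e^{-3u}$.

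The total failure probability is at most $4e^{-3u}\le e^{-u}$.
\end{proof}

To compare with \cite[Theorem 7]{KKN}, let
$C_B=2L(2\vee\Lambda)(1+\kappa(2\vee\Lambda))$ as there. Then $2L|\CI|\le C_B$
and $2L\Lambda(1+2\kappa\Lambda)\le2C_B$. Also $u/N\le u/\sqrt{NJ}$, because
$J\le N$. After enlarging $C_A$ and $C_E$ by polynomial factors,
\eqref{eq:function} gives
\begin{equation}\label{eq:their-function}
|\hat f_k(x)-f(x)|\le\sqrt6\,\frac{\sigma_\eps u}{\sqrt k}
+\frac{C_B}{(\theta-\kappa B)^2}\left(c_V\frac{uk}{N}
+C_E\frac{u\log D+u^2\log J}{\sqrt{NJ}}+C_A\frac\kappa J\right).
\end{equation}
This is the bound of \cite{KKN}, except for the factor $c_V$ in front of $uk/N$.

\begin{remark}[The factor $c_V$]\label{rem:cV}
The constant $c_V$ enters the proof in \cite{KKN} through a covering radius, but
is missing from the statement. It cannot be omitted. Take a unit segment with
$g(\gamma(t))=t$ and no noise, and let $t$ have density $1/c$ on $[0,1/2]$. Let
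$x=\gamma(0)$ and $k=\lceil N/c\rceil$, and let $N\to\infty$ with $J$ fixed. Only
about $k/2$ responses are below $1/2$, so the error is at least $1/4-o(1)$.
Without $c_V$, the right side of \eqref{eq:their-function} would tend to
$C_Bu/(\theta^2c)$, which is small for large $c$.
\end{remark}

\begin{remark}[Special cases]
Fix $u$, and let \ref{A4} hold uniformly in $J$. If $\sigma_\eps=0$, take $k=1$
and let $J$ be a small multiple of $N/\log N$. By \eqref{eq:range} this is
admissible for large $N$, and the error is $O(\log(N)/N)$. If $\kappa=0$, any
fixed admissible $J$ and $k\asymp N^{2/3}$ give $O(N^{-1/3})$. With both
curvature and noise, $J$ is bounded and the term $\kappa/J$ persists, as it does
in \cite{KKN}.
\end{remark}

\subsection{General curves}

A curve that turns back on itself requires a finite search radius. The proof of
Theorem \ref{thm:function} uses almost linearity only through
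\eqref{eq:neighbors} and $\mu\le1-\kappa B$, so it suffices to establish these.

\begin{proposition}\label{prop:general}
Let $\tau<\infty$ and $2B<\eta<2(\tau-B)$, and put
\[
\mu=\frac2\pi\left(1-\frac{\eta+2B}{2\tau}\right).
\]
Then, without almost linearity, the conclusion of Proposition
\ref{prop:neighbors} holds for all $r\le\eta-2B$. Consequently Theorem
\ref{thm:function} holds with these $\eta$ and $\mu$, provided that $3L/(2J)$ and
$2c_V|\CI|(k+3u)/N$ are at most $\eta-2B$.
\end{proposition}

This is a variant of \cite[Propositions 9 and 10]{KKN}, with different constants
and side conditions. It allows a wider range of $\eta$, and has a lower bound on
$J$ in place of a smallness condition on the tangent errors.

\section{Conclusions}

The direction of a least squares vector on a thin level set can be controlled
without estimating the inverse covariance matrix, because the degenerate
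direction enters only through a Schur complement that is needed from one side.
This reduces the guarantees for the NSIM estimator to elementary estimates, and
shows that \ref{A3} is needed only for the second order local bias
$\kappa_j/J^2$. The restriction that the noise be small compared with $1/J$
remains.

\appendix
\section{Appendix}

\subsection{Proofs for Section \ref{sec:tangents}}

\subsubsection{Local analysis}

We fix one level set and drop the index $j$, also from $\kappa_j$. All moments
are conditional on $\CR$. We often use that a variable confined to an interval
of length $\ell$ has standard deviation at most $\ell/2$.

\paragraph{Auxiliary results.}
The first lemma contains all the geometry that we need.

\begin{lemma}\label{lem:slice}
Under \ref{A1}, \ref{A2} and \ref{A5}, the variable $a^\top X$ is confined to an
interval of length $3s$, and
\[
s\le L(h+2\sigma_\eps),\qquad \N{\Cov(QX,Y)}\le\frac{\kappa s^2h}{4},\qquad
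\omega\le\frac{\kappa\Lambda^2}{4}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $f(X)$ lies in an interval of length $h+2\sigma_\eps$, which
bounds $s$. Let $\bar t=\bbE t$, so that $|t-\bar t|\le s$. Taylor's formula with
$Qa=0$, and the relation $W\perp\gamma'(t)$, give
\[
\N{Q(V-\gamma(\bar t))}\le\frac{\kappa s^2}{2},\qquad
|a^\top W|=|\ip{a-\gamma'(t)}{W}|\le\kappa Bs\le s .
\]
Since $a^\top V$ lies in an interval of length $s$, the first claim follows. By
\eqref{eq:basic}, $W$ is centered and uncorrelated with every function of
$(V,Y)$. Hence
\begin{align*}
\N{\Cov(QX,Y)}&=\N{\Cov(QV,Y)}\le\frac{\kappa s^2}{2}\cdot\frac h2,\\
s\omega&=\N{\Cov(QV,a^\top V)+\bbE[(a^\top W)\,QW]}
\le\frac{\kappa s^2}{2}\cdot\frac s2+\kappa B^2s .
\end{align*}
Finally, $s^2/4+B^2\le\Lambda^2/4$.
\end{proof}

The second lemma is the elimination step.

\begin{lemma}\label{lem:schur}
Let $\left(\begin{smallmatrix}v&q^\top\\ q&M\end{smallmatrix}\right)$ be positive
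semidefinite, with $v\in\bbR$ and $M\succeq m\Id$, $m>0$. Let $c>0$ and
$\N{p}\N{q}\le mc/2$. Then every solution $(\beta,w)$ of
\[
v\beta+q^\top w=c,\qquad \beta q+Mw=p
\]
satisfies $\beta>0$ and $\N{w}/\beta\le(\N{q}+2v\N{p}/c)/m$.
\end{lemma}

\begin{proof}
Substituting $w=M^{-1}(p-\beta q)$ into the first equation gives
\[
\beta\,(v-q^\top M^{-1}q)=c-q^\top M^{-1}p\ge c/2 .
\]
The factor in parentheses is the value of the quadratic form at $(1,-M^{-1}q)$,
so it lies in $[0,v]$. Thus $\beta>0$ and $1/\beta\le2v/c$. Now use
$\N{w}\le(\N{p}+\beta\N{q})/m$.
\end{proof}

The third lemma is the only probabilistic input.

\begin{lemma}\label{lem:cov}
Let $\xi$ take values in a subset of a Euclidean space of diameter at most $d$.
Let $C$ be its covariance and $\hat C$ the empirical covariance of $n$
independent copies. For $u\ge1$ we have $\|\hat C-C\|_F\le4d^2\sqrt{u/n}$ with
probability at least $1-e^{-u}$.
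\end{lemma}

\begin{proof}
We may assume $\bbE\xi=0$, so that $\N{\xi}\le d$. With $\bar\xi$ the sample
mean, $\hat C-C=n^{-1}\sum_i(\xi_i\xi_i^\top-C)-\bar\xi\bar\xi^\top$. Computing
second moments gives $\bbE\|\hat C-C\|_F\le d^2/\sqrt n+d^2/n$. Since also
$\hat C=n^{-2}\sum_{i<l}(\xi_i-\xi_l)(\xi_i-\xi_l)^\top$, replacing one sample
changes $\hat C$ by at most $2d^2/n$ in Frobenius norm. By the bounded
differences inequality, $\|\hat C-C\|_F\le d^2(2+\sqrt{2u})/\sqrt n$ with
probability at least $1-e^{-u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Given which samples fall in the level set, these samples are independent draws
from the conditional law.

\emph{1. Rescaling.} Put $T=a^\top X/s$, $Z=QX/\Lambda$ and $U=Y/h$, where $Z$
takes values in $E\cap a^\perp$. Their ranges have diameters at most $3$, $1$ and
$1$. Let
\[
v=\Var(T),\quad M=\Cov(Z),\quad c=\Cov(T,U),\quad p=\Cov(Z,U),\quad q=\Cov(Z,T).
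\]
By Cauchy--Schwarz, $v\le9/4$, $c\le3/4$, $\N{p}\le1/4$ and $\N{q}\le3/4$, and
the same bounds hold for the empirical versions. With
$m=\lambda/\Lambda^2\le1$, the hypotheses and Lemma \ref{lem:slice} give
\[
\sigma\le c\le1,\qquad M\succeq m\Id,\qquad \N{p}\le\frac{\kappa s^2}{4\Lambda},
\qquad\N{q}=\frac\omega\Lambda,\qquad \N{p}\N{q}\le\frac{m\sigma}{4}.
\]

\emph{2. Concentration.} Apply Lemma \ref{lem:cov} to $\xi=(T,Z,U)$ with
$d^2=11$. With probability at least $1-e^{-u}$, each of $\hat M,\hat c,\hat p,
\hat q$ is within $\delta=44\sqrt{u/n}$ of its population value. The assumption
on $n$ says that $\delta\le m\sigma/8$. Hence $\hat M\succeq\frac78m\Id$,
$\hat c\ge\frac78\sigma$, and
\[
\N{\hat p}\N{\hat q}\le\N{p}\N{q}+\delta(\N{p}+\N{\hat q})
\le\tfrac38m\sigma\le\tfrac12\cdot\tfrac78m\cdot\hat c .
\]

\emph{3. Elimination.} Almost surely $\hat b\in E$, so we can write
$\hat b=h(\beta a/s+w/\Lambda)$ with $w\in E\cap a^\perp$. The least squares
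residual $U-\beta T-w^\top Z$ is empirically uncorrelated with $T$ and $Z$, that
is,
\[
\hat v\beta+\hat q^\top w=\hat c,\qquad\beta\hat q+\hat Mw=\hat p .
\]
Lemma \ref{lem:schur} applies with $\frac78m$ in place of $m$, and
$2\hat v/\hat c\le6/\sigma$. Thus $\beta>0$, and the angle between $\hat b$ and
$a$ is acute with tangent $s\N{w}/(\Lambda\beta)$. A chord of the unit circle is
at most the tangent of its acute angle, so
\[
\N{\hat a-a}\le\frac s\Lambda\cdot\frac{8}{7m}
\left(\N{q}+\delta+\frac{6(\N{p}+\delta)}{\sigma}\right)
\le\frac{2s}{\lambda}\left(\omega+\frac{\kappa s^2}{\sigma}
+\frac{4\Lambda\delta}{\sigma}\right).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:range}
If $a\notin E$, let $a_E$ be its projection onto $E$ and write
$\hat b=h(\beta a_E/s+w/\Lambda)$. The normal equations are unchanged, and so is
the bound on $s\N{w}/(\Lambda\beta)$. From $\N{y/\N{y}-a}\le2\N{y-a}$ with
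$y=s\hat b/(h\beta)$, we see that $\N{\hat a-a}$ is at most twice the right side
of \eqref{eq:local} plus $2\dist(a,E)$. Such a term is unavoidable, since
$\hat a\in E$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:local}]
We first work under the hypotheses of \cite[Theorem 16]{KKN}. These include, for
some $\alpha\ge0$ and $C\ge2\sigma s^{2-\alpha}$,
\[
\omega\le y:=\kappa Cs^\alpha,\qquad y^2<\tfrac23\lambda\sigma^2 .
\]
Then $\kappa s^2\le y/(2\sigma)$. Hence
$\kappa s^2\omega\le y^2/(2\sigma)<\lambda\sigma/3$, which gives
\eqref{eq:small}. Since $\sigma\le1$, \eqref{eq:local} becomes
\begin{equation}\label{eq:alpha}
\N{\hat a-a}\le\frac{3\kappa Cs^{1+\alpha}}{\lambda\sigma^2}
+\frac{352\Lambda s}{\lambda\sigma}\sqrt{\frac un}.
\end{equation}
For $4\sigma_\eps<h$ we have $s\le3Lh/2$, and \eqref{eq:alpha} implies the bound
of that theorem.

For the corollary take $\alpha=1$ and $C=C_W^*$. Then $2\sigma s\le C_W^*$ by
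\eqref{eq:free}, $\omega\le y$ by \ref{A3}, and $y^2<\frac23\lambda\sigma^2$ by
\eqref{eq:theirs}. Insert $s\le3L/(2J)$ into \eqref{eq:alpha}.
\end{proof}

\subsubsection{Global analysis}

Let $4\sigma_\eps<h$. If $f(X)$ lies in the middle half of $\CR_j$, then
$Y\in\CR_j$. That half corresponds to a segment of length at least $h/(2L)$, so
by \ref{A6}
\begin{equation}\label{eq:mass}
\bbP(Y\in\CR_j)\ge\frac{h}{2Lc_V|\CI|}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Let $u_J=u+\log 2J$ and $n_0=N/(4Lc_V|\CI|J)$, so that $n_0\ge(352K)^2u_J$ and
$K\ge1$. By \eqref{eq:mass}, the size of $\CX_j$ is binomial with mean at least
$2n_0$. It is therefore below $n_0$ with probability at most
$e^{-n_0/4}\le e^{-u_J}$. Otherwise Theorem \ref{thm:local} applies with $u_J$.
The total failure probability is at most $2Je^{-u_J}=e^{-u}$. Outside this event,
for $X_i\in\CX_j$, the bounds \eqref{eq:local} and \eqref{eq:free} give
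\[
\N{\hat a(X_i)-a(X_i)}\le\kappa s_j+\N{\hat a_j-a_j}
\le\frac{3L}{2J}\left(\kappa+\frac52K\kappa
+\frac{352\Lambda}{\lambda\sigma}\sqrt{\frac{u_J}{n_0}}\right)\le\mathcal E(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signal}]
We use the symmetrization behind Chebyshev's association inequality. Let $(t,Y)$
and $(t',Y')$ be independent draws from the level set, and let
$\rho=\bbE|t-t'|$. On $\CS_j$ we have
$\ip{a_j}{\gamma'}=1-\N{a_j-\gamma'}^2/2\in[1/2,1]$. As $g\circ\gamma$ is
increasing,
\[
a_j^\top(\gamma(t)-\gamma(t'))\,(Y-Y')\ge\frac{|t-t'|^2}{2L}-2\sigma_\eps|t-t'| .
\]
Taking expectations, and using \eqref{eq:basic} and Jensen's inequality, we get
\[
\Cov(a_j^\top X,Y\mid\CR_j)=\Cov(a_j^\top V,Y\mid\CR_j)
\ge\frac{\rho^2}{4L}-\sigma_\eps\rho .
\]
By \ref{A6} and \eqref{eq:mass}, the conditional density of $t$ is at most
$A=2Lc_V^2/h$. Hence $\bbP(|t-t'|>y)\ge1-2Ay$, and integration gives
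$\rho\ge1/(4A)=h/(8Lc_V^2)$. The noise assumption now yields
$\sigma_\eps\le\rho/(8L)$. So the covariance is at least
$\rho^2/(8L)\ge h^2/(512L^3c_V^4)$. Divide by $s_jh\le3Lh^2/2$.
\end{proof}

\subsection{Proofs for Section \ref{sec:function}}

\begin{proof}[Proof of Proposition \ref{prop:neighbors}]
Let $x=\gamma(t)+w$ and $z=\gamma(t')+w'$ lie in $\supp(X)$. Since
$w\perp\gamma'(t)$ and $w'\perp\gamma'(t')$,
\[
\ip{a(z)}{x-z}=\int_{t'}^t\ip{\gamma'(t')}{\gamma'(y)}\,dy
+\ip{\gamma'(t')-\gamma'(t)}{w}.
\]
The last term is at most $\kappa B|t-t'|$ in modulus. Therefore
\begin{equation}\label{eq:metric}
\mu\,d_\gamma(x,z)\le|\ip{a(z)}{x-z}|\le(1+\kappa B)\,d_\gamma(x,z),
\end{equation}
where the upper bound holds for every curve. For $z=z_i$, the middle term differs
from $\Delta_\eta(x,z)$ by at most $\Lambda\mathcal E$. By the upper bound, $k$
of the points have $\Delta_\eta(x,z_i)\le(1+\kappa B)r+\Lambda\mathcal E$, and
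hence so do the $k$ nearest ones. The lower bound gives \eqref{eq:neighbors}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Points with $d_\gamma(x,z)\le r$ satisfy $\N{x-z}\le r+2B\le\eta$, so the $k$
nearest neighbors have finite $\Delta_\eta$. The previous proof therefore applies
once we show the lower bound in \eqref{eq:metric} for $\N{x-z}\le\eta$.

With the same notation, write $x-\gamma(t')=\alpha\,a(z)+\nu$, where
$\nu\perp a(z)$. Then $\alpha=\ip{a(z)}{x-z}$ and $\N{\nu}\le\eta+B$. The chord
$\zeta=\gamma(t)-\gamma(t')$ equals $\alpha\,a(z)+\nu-w$. Pairing it with itself,
and applying \eqref{eq:federer} to $\nu$ and to $w$, gives
\[
\N{\zeta}^2\le|\alpha|\N{\zeta}+\frac{\eta+2B}{2\tau}\N{\zeta}^2 .
\]
Thus $\frac\pi2\mu\N{\zeta}\le|\alpha|$. Since $\N{\zeta}\le\eta+2B<2\tau$,
\eqref{eq:chord} gives $d_\gamma(x,z)\le\frac\pi2\N{\zeta}$, as required.

Finally, $\mu\le1-B/\tau\le1-\kappa B$. The proof of Theorem \ref{thm:function}
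uses \eqref{eq:neighbors} only with the two radii named in the statement.
\end{proof}

\subsection{Referenced results}\label{app:ref}

\paragraph{Concentration \cite{BLM}.}
Let $y>0$.
\begin{itemize}[itemsep=0pt]
\item \emph{Bounded differences.} If a function $F$ of $n$ independent variables
changes by at most $b$ when one of them is replaced, then
$\bbP(F>\bbE F+y)\le\exp(-2y^2/(nb^2))$.
\item \emph{Hoeffding.} The mean of $k$ independent centered variables in
$[-b,b]$ exceeds $y$ in modulus with probability at most $2\exp(-ky^2/(2b^2))$.
\item \emph{Chernoff.} A binomial variable with mean $m$ is at most $m-y$ with
probability at most $\exp(-y^2/(2m))$.
\end{itemize}

\paragraph{Reach.}
The projection $\pi_\gamma$ is continuous at distance less than $\tau$ from the
curve, and for $\nu\perp\gamma'(t)$ and $t'\in\CI$,
\begin{equation}\label{eq:federer}
|\ip{\nu}{\gamma(t')-\gamma(t)}|\le\frac{\N{\nu}\N{\gamma(t')-\gamma(t)}^2}{2\tau},
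\end{equation}
see \cite[Theorems 4.8 and 4.18]{Fed}. Taking $\nu=\gamma''(t)$ and $t'\to t$
gives $\kappa\tau\le1$. If $\N{\gamma(t)-\gamma(t')}<2\tau$, then by
\cite[Theorem 1]{BLW}
\begin{equation}\label{eq:chord}
|t-t'|\le2\tau\arcsin\frac{\N{\gamma(t)-\gamma(t')}}{2\tau}
\le\frac\pi2\N{\gamma(t)-\gamma(t')}.
\end{equation}
This last bound is used only in Proposition \ref{prop:general}.

\end{document}
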